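\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\F{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ip}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Rigidity of the second Gauduchon--Ricci forms in lcK geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In complex dimension $n\geq3$ we characterize the compact lcK manifolds on which the second Ricci form of a Gauduchon connection is closed, and the Gauduchon lcK metrics for which this form is Einstein. Outside the K\"ahler case, the first condition holds only for the Bismut connection and the second only for Vaisman metrics. The main step is to show that the equation $dJ\theta=(1-n)\theta\wedge J\theta$, which holds on Inoue surfaces, has no non-K\"ahler compact solution in higher dimension.
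\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold carries a line of canonical connections $\nabla^t$, due to Gauduchon \cite{gau97}, which passes through the Chern connection at $t=1$ and the Bismut connection at $t=-1$. A curvature or holonomy condition on $\nabla^t$ often forces the metric to be K\"ahler unless $t$ takes one of a few special values. See \cite{ls} for flat connections, and \cite{mp} for parallel vector fields on locally conformally K\"ahler (lcK) manifolds.

Barbaro and Otiman \cite{bo2} studied this phenomenon for the second Ricci form $\Ric^{t,2}$. They consider a compact non-K\"ahler lcK metric $\omega$, with Lee form $\theta$, in complex dimension $n$, and they assume that $\omega$ is Gauduchon. For $n\geq3$ they prove that $d\Ric^{t,2}=0$ forces $t=-1$ or $t=2n-1\pm2\sqrt{n(n-1)}$, and that $\Ric^{t,2}=0$ forces $t=-1$ or $t=2n-1+2\sqrt{n(n-1)}$. Whether the irrational values occur is left undecided. They also prove that $\Ric^{-1,2}=f\omega$ implies that $\omega$ is Vaisman, provided that $n\geq4$ or $f\geq0$.

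Our first result eliminates the irrational values and the Gauduchon hypothesis. For Gauduchon metrics it also covers surfaces.

\begin{thmint}\label{A}
Let $\omega$ be a non-K\"ahler lcK metric on a compact complex manifold of dimension $n$, and let $t\in\R$.
\begin{enumerate}
\item[(i)] If $n\geq3$, then $d\Ric^{t,2}=0$ if and only if $t=-1$ and $\theta\wedge J\theta-dJ\theta=\nu\omega$ for a constant $\nu>0$. In particular, $\Ric^{t,2}=0$ forces $t=-1$.
\item[(ii)] If $n\geq2$ and $\omega$ is Gauduchon, then $\Ric^{t,2}=0$ if and only if $t=-1$ and $\omega$ is Vaisman with $\Ric^{-1,1}=0$.
\end{enumerate}
\end{thmint}

The condition in (i) says that $\omega$ is an lcK metric with potential, normalized so that the potential is constant. Our second result treats the Einstein equation for all the connections at once, with no assumption on the Einstein factor.

\begin{thmint}\label{B}
Let $\omega$ be a non-K\"ahler Gauduchon lcK metric on a compact complex manifold of dimension $n\geq3$, and let $t\in\R$. Then $\Ric^{t,2}=f\omega$ for some function $f$ if and only if $\omega$ is Vaisman and
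$$\Ric^{Ch,1}=-\tfrac12\Big(n+t-1+\tfrac n4(t-1)^2\Big)dJ\theta .$$
In this case $f=\frac18(n-1)(t+1)^2|\theta|^2$.
\end{thmint}

This was known for $t=1$, where the equation is the Einstein--Weyl one \cite{gau95,tod}, and for $t=-1$ in the cases recalled above. The Vaisman solutions appear in \cite[Section 4]{bo2}. Both theorems depend on the following statement, which involves no curvature assumption.

\begin{thmint}\label{C}
A compact lcK manifold of dimension $n\geq3$ with $dJ\theta=(1-n)\theta\wedge J\theta$ has $\theta=0$.
\end{thmint}

For $n=2$ this equation leads to Inoue surfaces, by a theorem of Brunella \cite{bru}. In higher dimension it defines a holomorphic foliation, possibly singular. We bound the weights of the twisted cohomology classes which are non-trivial along the leaves, and show that the bound is incompatible with Galois conjugation. The bound is modelled on the curvature properties of Hodge metrics \cite{gs}. Its proof uses an adiabatic limit, as in \cite{ak}, and we also need a case of the leafwise hard Lefschetz theorem of \cite{ds}. Because of the singularities we prove these facts directly. Galois conjugates have been used before to obstruct lcK metrics on Oeljeklaus--Toma manifolds, see \cite{dv}.

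The examples in Section \ref{sec:ex} show that Theorem \ref{B} fails for $n=2$, so that the sign condition of \cite{bo2} is needed exactly on surfaces. They also show that the Gauduchon hypothesis cannot be deleted from Theorems \ref{A}(ii) and \ref{B}. We do not classify the Einstein metrics on surfaces, nor the non-Gauduchon solutions of $\Ric^{t,2}=0$ when $n=2$ or $t=-1$.

\section{Preliminaries}

Throughout, $(M,J,g)$ is a compact connected Hermitian manifold of dimension $n\geq2$, and $\omega=g(J\cdot,\cdot)$ satisfies $d\omega=\theta\wedge\omega$ with $d\theta=0$. We use $J\eta=-\eta\circ J$ on $1$-forms, $d^c=i(\bar\partial-\partial)$, $\tr\omega=n$, and $\Delta=-d^*d$ on functions. We set
$$m=n-1,\qquad s=\tfrac{t-1}2,\qquad X=\theta^\sharp,\qquad H=|\theta|^2,\qquad U=\{\theta\neq0\}.$$
We write $S=\nabla^g\theta=S^++S^-$ for the splitting into $J$-invariant and $J$-anti-invariant parts. The metric is \emph{Vaisman} if $S=0$ and $\theta\neq0$.

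For a closed $1$-form $\eta$, the form $dJ\eta$ has type $(1,1)$ and
\begin{equation}\label{trace}
\tr dJ\eta=-d^*\eta-m\,g(\eta,\theta).
\end{equation}
The metric is \emph{Gauduchon} if $d^*\theta=0$. In that case the flow of $X$ preserves the volume, so its recurrent points are dense.

Let $\rho=\Ric^{Ch,1}+\frac n2dJ\theta$ be the Ricci form of the local K\"ahler metrics conformal to $\omega$. Put
$$\Xi=t\,dJ\theta+s^2\theta\wedge J\theta,\qquad \nu=\tfrac1n\tr\Xi,\qquad \beta=\Xi-\nu\omega .$$
The formulas of \cite[Section 2]{bo2} for the two Ricci forms of $\nabla^t$ can be written as
\begin{align}
\Ric^{t,1}&=\Ric^{Ch,1}-ms\,dJ\theta,\label{ric1}\\
\Ric^{t,2}&=\Ric^{t,1}+\tfrac n2\beta=\rho+s\,dJ\theta+\tfrac{ns^2}2\theta\wedge J\theta-\tfrac n2\nu\omega.\label{ric2}
\end{align}
We also use the identity (see \cite[Section 2]{bo1})
\begin{equation}\label{Splus}
2S^+=dJ\theta(\cdot,J\cdot)+Hg-\theta\otimes\theta-J\theta\otimes J\theta .
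\end{equation}
If $\omega$ is Gauduchon, conformal change gives $\Ric^g=\rho(\cdot,J\cdot)-mS+\frac m2(Hg-\theta\otimes\theta)$. The Bochner formula for the harmonic form $\theta$ then reads
\begin{equation}\label{bochner}
\tfrac12\Delta H=|S|^2+\rho(X,JX)-\tfrac m2X(H).
\end{equation}

For $t\neq1$, each of the conditions $d\Ric^{t,2}=0$ and $\Ric^{t,2}=f\omega$ implies, by \eqref{ric2}, that $\theta\wedge J\theta-\lambda\omega$ is closed for some function $\lambda$. The next lemma extends a reduction made in \cite[Section 5]{bo2}.

\begin{lem}\label{structure}
Let $n\geq3$ and let $\theta\wedge J\theta-\lambda\omega$ be closed. Then there are smooth functions $a,b$ on $U$ such that
$$dJ\theta=a\omega+b\,\theta\wedge J\theta,\qquad d\lambda=-(\lambda+a)\theta,\qquad da=a(b-1)\theta .$$
Moreover, $db\wedge\theta=0$ where $a\neq0$.
\end{lem}

\begin{proof}
We have $-\theta\wedge dJ\theta=(d\lambda+\lambda\theta)\wedge\omega$. Since $\omega\wedge\cdot$ is injective on $2$-forms, wedging with $\theta$ gives $d\lambda\wedge\theta=0$. Define $a$ by the second formula. The real $(1,1)$-form $dJ\theta-a\omega$ is annihilated by $\theta\wedge\cdot$, so it is a multiple of $\theta\wedge J\theta$. Differentiating the first formula gives
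$$(da+a\theta-ab\,\theta)\wedge\omega+db\wedge\theta\wedge J\theta=0.$$
Wedging with $\theta$ shows that $da\wedge\theta=0$, and wedging with $J\theta$ then gives the third formula. Its differential is $a\,db\wedge\theta=0$.
\end{proof}

\section{LcK metrics of Inoue type}

This section contains the proof of Theorem \ref{C}. We assume in all of it that
\begin{equation}\label{inoue}
dJ\theta=-m\,\theta\wedge J\theta,\qquad\theta\not\equiv0 .
\end{equation}
By \eqref{trace}, $\theta$ is harmonic, hence not exact. Write $\theta=d\phi$ on the universal cover $\widetilde M$. Then $y=e^{m\phi}$ is pluriharmonic, so it is the imaginary part of a holomorphic function $w=x+iy$. A deck transformation $\gamma$ acts by $\gamma^*dw=\alpha(\gamma)dw$, where $\alpha$ is a non-trivial positive character. Thus $dw=0$ defines a holomorphic foliation $\F$ on $M$, whose singular points lie in $M\setminus U$. The form $\Omega=y^{-1/m}\omega$ is K\"ahler.

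\subsection{The first Betti number}

\begin{lem}\label{nofirst}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] A meromorphic function $F$ on $M$ with $dF\wedge dw=0$ is constant.
\item[(b)] If $h$ is meromorphic on $\widetilde M$ and $h\,dw$ is closed and descends to $M$, then $h=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise, resolve the indeterminacies of $F$ and take the Stein factorization. Away from finitely many fibres we obtain a smooth fibration over a curve, with compact connected fibres on which $\theta$ vanishes. So $\theta$ comes from the base. The volume $V=\int\omega^m>0$ of the fibres satisfies $dV=mV\theta$. Hence $\theta$ is exact on a Zariski open subset of $M$, and therefore on $M$, a contradiction.

(b) If $h\neq0$, then $F=1/h$ satisfies $\gamma^*F=\alpha(\gamma)F$ and $dF\wedge dw=0$. By (a), $dF/dw$ is constant, and it is non-zero because $\alpha$ is non-trivial. So $\gamma^*(w+c)=\alpha(\gamma)(w+c)$ for a constant $c$. Taking imaginary parts shows that $c$ is real. Then $\arg(w+c)$ is a non-constant pluriharmonic function on $M$, which is impossible.
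\end{proof}

From now on in this section, $n\geq3$.

\begin{prop}
We have $b_1(M)=1$.
\end{prop}

\begin{proof}
Let $\eta$ be a closed real $1$-form. Since $\omega$ is Gauduchon, the image of $\tr dd^c$ consists of the functions of mean zero, whereas $\tr dJ\theta=-mH$ has non-zero mean. After adding to $\eta$ an exact form and a multiple of $\theta$, we may thus assume that $dJ\eta$ is primitive. We have
$$dd^c(\eta\wedge J\eta)=-(dJ\eta)^2,\qquad dd^c\omega^{m-1}=-(m-1)\,\theta\wedge J\theta\wedge\omega^{m-1}.$$
Therefore
$$\int_M(dJ\eta)^2\wedge\omega^{m-1}=(m-1)\int_M\eta\wedge J\eta\wedge\theta\wedge J\theta\wedge\omega^{m-1}.$$
The left side is non-positive and the right side is non-negative, so both vanish. As $m\geq2$, the form $\eta^{1,0}$ is closed and $\eta^{1,0}\wedge dw=0$. Lemma \ref{nofirst}(b) gives $\eta=0$.
\end{proof}

Consequently $y$, $dx$ and $\Omega$ descend to an infinite cyclic cover $\widehat M$, on which $y\colon\widehat M\to(0,\infty)$ is proper. Let $\gamma$ be the generator of the deck group with $\gamma^*y=\alpha y$, where $\alpha>1$ now denotes a number.

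\subsection{A bound on the weights}

A complex form $\xi$ on $\widehat M$ has \emph{weight} $\chi\in\C^*$ if $\gamma^*\xi=\chi\xi$. Let $H^k_\chi$ be the cohomology of these forms, that is, the cohomology of $M$ with coefficients in the corresponding local system. For instance, $[dx]\in H^1_\alpha$ and $[\Omega]\in H^2_{\alpha^{-1/m}}$.

Where $\theta\neq0$, decompose $\xi=\xi_0+\xi_1+\xi_2$ orthogonally by the degree in $dx,dy$. Thus $\xi_0$ is the leafwise part of $\xi$. For $|\chi|=\alpha^p$ and $\mathfrak c\in H^k_\chi$ we define
$$\|\xi\|_\F^2=\int_My^{-2p}H\,|\xi_0|^2\,\omega^n,\qquad N(\mathfrak c)=\inf_{\xi\in\mathfrak c}\|\xi\|_\F .$$

\begin{prop}\label{weights}
There are representatives $\xi_K$ of $\mathfrak c$ such that $\|\xi_K\|_\F\to N(\mathfrak c)$ and $\|d^c\xi_K\|_\F\to0$ as $K\to\infty$. If $N(\mathfrak c)>0$, then $p\leq-\frac k{2m}$.
\end{prop}

\begin{proof}
For $K>0$, the metric $\omega_K=\omega+K\theta\wedge J\theta$ is lcK with Lee form $\theta$. It satisfies
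$$\omega_K^n=(1+KH)\omega^n,\qquad|\xi|_K^2=\sum_j(1+KH)^{-j}|\xi_j|^2 .$$
By Hodge theory, some $\xi_K\in\mathfrak c$ minimizes $\mathcal E_K(\xi)=K^{-1}\int_My^{-2p}|\xi|^2_K\,\omega_K^n$. We have
$$\mathcal E_K(\xi)\geq\int_My^{-2p}H|\xi|_K^2\,\omega^n\geq\|\xi\|_\F^2,$$
and $\mathcal E_K(\xi)\to\|\xi\|^2_\F$ for each fixed $\xi$. Hence
\begin{equation}\label{adiabatic}
\|\xi_K\|_\F\to N(\mathfrak c),\qquad\int_My^{-2p}H\,|\xi_K-(\xi_K)_0|^2_K\,\omega^n\to0 .
\end{equation}

Write $\xi=\xi_K$. We now take adjoints, contractions and the Lefschetz operator $L$ with respect to the K\"ahler metric $\Omega_K=y^{-1/m}\omega_K$. Put $e=2p+k/m$, $q=1-e$, $\vartheta=d\log y=m\theta$, and
$$\ip{\zeta,\zeta'}=\operatorname{Re}\int_My^q\langle\zeta,\zeta'\rangle_{\Omega_K}\Omega_K^n,$$
with associated norm $\|\cdot\|$. The exponent $q$ makes all the integrands below $\gamma$-invariant. On $(k+1)$-forms of weight $\chi$ we have $\|\zeta\|^2=\int_My^{-2p}|\zeta|_K^2\omega_K^n\geq K\|\zeta\|_\F^2$.

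Let $P=m^2N(\mathfrak c)^2$. Since $|\vartheta|_K^2\,\omega_K^n=m^2H\omega^n$, \eqref{adiabatic} gives
$$\|J\vartheta\wedge\xi\|^2\to P,\qquad \ip{L\xi,\vartheta\wedge J\vartheta\wedge\xi}\to P,\qquad\|\iota_\vartheta\xi\|\to0,\qquad\|\iota_{J\vartheta}\xi\|\to0 .$$
Minimality means $d^*(y^{q+1/m}\xi)=0$, that is, $d^*\xi=(q+\frac1m)\iota_\vartheta\xi$. So $\|d^*\xi\|\to0$.

Set $T=\ip{d^c\xi,J\vartheta\wedge\xi}$. The K\"ahler identity $d^c=Ld^*-d^*L$, together with $d\xi=0$ and $dJ\vartheta=-\vartheta\wedge J\vartheta$, yields
$$T=o(1)-\ip{L\xi,(dJ\vartheta+q\,\vartheta\wedge J\vartheta)\wedge\xi}=eP+o(1).$$
Next, pair the identity $dd^*\xi=(d^cd^{c*}+d^{c*}d^c)\xi$ with $\xi$:
$$\ip{d^*\xi,d^*\xi-q\iota_\vartheta\xi}=\|d^c\xi\|^2+qT+\ip{d^{c*}\xi,d^{c*}\xi-q\iota_{J\vartheta}\xi}.$$
The left side tends to $0$, and the last term is at least $-\frac{q^2}4\|\iota_{J\vartheta}\xi\|^2$. Thus
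$$\|d^c\xi\|^2\leq e(e-1)P+o(1).$$
In particular $\|d^c\xi\|_\F\to0$. Finally, the Cauchy--Schwarz inequality for $T$ gives $e^2P^2\leq e(e-1)P^2$. If $P>0$, this means $e\leq0$.
\end{proof}

\subsection{Galois conjugation}

Fix a connected component $\Sigma$ of a regular level of $y$ in $\widehat M$. Fix also a relatively compact collar $C\cong\Sigma\times I$, with $y$ as second coordinate, on whose closure $\theta\neq0$. On $\Sigma$, the foliation is defined by the nowhere vanishing closed form $dx$.

\begin{lem}\label{basic}
Let $\xi$ be a closed $1$-form on $C$. If $(\xi+dv_i)_0\to0$ in $L^2(C)$ for some smooth functions $v_i$, then $[\xi]\in\C[dx]$ in $H^1(\Sigma,\C)$.
\end{lem}

\begin{proof}
Passing to a subsequence and to a nearby level, we may assume that the convergence holds in $L^2(\Sigma)$. The flow of a vector field on which $dx=1$ identifies the universal cover of $\Sigma$ with $\Lambda\times\R$, where $\Lambda$ is connected and $x$ is the second coordinate. Let $u_i$ be a primitive of $\xi+dv_i$ there, and let $f_i(x)$ be its mean over $B\times\{x\}$ for a fixed ball $B\subset\Lambda$. By the Poincar\'e inequality on $\Lambda$, we have $u_i-f_i(x)\to0$ in $L^2_{loc}$.

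If a loop has periods $b$ for $dx$ and $c$ for $\xi$, it follows that $f_i(x+b)-f_i(x)\to c$ in $L^1_{loc}(\R)$. Let $b',c'$ be the periods of a second loop. The identity
$$\int_0^{b'}\big(f_i(x+b)-f_i(x)\big)dx=\int_0^b\big(f_i(x+b')-f_i(x)\big)dx$$
gives $b'c=bc'$ in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assume \eqref{inoue}. A field automorphism $\tau$ of $\C$ acts on singular cochains. It induces bijections $H^k_\chi\to H^k_{\tau(\chi)}$, compatible with cup products and with restriction to $\Sigma$.

Suppose that the periods of $dx$ on $\Sigma$ are commensurable. Then the leaves in $\Sigma$ are compact. By the Jouanolou--Ghys theorem \cite{ghys}, a possibly singular codimension one holomorphic foliation of a compact complex manifold with infinitely many closed leaves has a non-constant meromorphic first integral. This contradicts Lemma \ref{nofirst}(a).

So some ratio of periods is irrational, and some $\tau$ moves it. Then neither $\tau[dx]$ nor $\tau^{-1}[dx]$ is proportional to $[dx]$ on $\Sigma$. Lemma \ref{basic} gives $N(\tau^{-1}[dx])>0$, hence $|\tau^{-1}(\alpha)|<1$ by Proposition \ref{weights}. The class $\mathfrak e=\tau^{-1}[\Omega]$ has a weight $\chi$ with $\chi^m=1/\tau^{-1}(\alpha)$, so $|\chi|>1$. Applying Proposition \ref{weights} again, we get $N(\mathfrak e)=0$.

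Let $\psi(y)\geq0$ be a bump function on $I$ with integral $1$, and put $\mu=\psi(y)\,dx\wedge dy$. For a closed $(2m-2)$-form $\zeta$ on $C$, the integral $\int_C\mu\wedge\eta\wedge\zeta$ does not depend on $\eta\in\mathfrak e$. It is bounded by a constant times $\|\eta\|_\F$, so it vanishes. Up to sign it equals $\int_\Sigma dx\wedge\eta\wedge\zeta$. By Poincar\'e duality, $[dx]\cup\mathfrak e=0$ on $\Sigma$. Applying $\tau$, we find that
$$\xi\wedge\Omega\ \text{ is exact on $C$ for every }\xi\in\tau[dx].$$

Let $\xi_K$ be the representatives of $\tau[dx]$ given by Proposition \ref{weights}. They form a minimizing family in an affine space, so $(\xi_K)_0$ converges in $L^2(C)$ to some $\xi_\infty$. Fix $K'$ and write $\xi_{K'}\wedge\Omega=d\zeta$ on $C$. Since $m\geq2$ and $dJ\xi_K=-d^c\xi_K$,
$$\int_C\mu\wedge\xi_{K'}\wedge J\bar\xi_K\wedge\Omega^{m-1}=\pm\int_C\mu\wedge\zeta\wedge dJ\bar\xi_K\wedge\Omega^{m-2}\longrightarrow0\qquad(K\to\infty).$$
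Letting $K'\to\infty$ gives $\int_C\mu\wedge\xi_\infty\wedge J\bar\xi_\infty\wedge\Omega^{m-1}=0$. As $\psi$ is arbitrary, $\xi_\infty=0$ on $C$. By Lemma \ref{basic}, $\tau[dx]$ is proportional to $[dx]$ on $\Sigma$, a contradiction.
\end{proof}

\section{Second-Gauduchon--Einstein lcK metrics}

Here we prove Theorem \ref{B}. Along the recurrent orbits of the Lee field, the Einstein equation becomes a periodic system of ordinary differential equations, whose rigidity we establish first. Brackets $\av\cdot$ denote the mean over a period.

\begin{prop}\label{ode}
Let $n\geq3$, $s\in\R$, $p=\frac{ns^2}{n+1}$ and $q=p-2ms$. Let $Z,r,W$ be positive smooth functions with a common period, and put $\zeta=Z-1$. Suppose that $\av\zeta=0$ and
$$r'=(nZ-m)r-1,\qquad W'=n-(m+Z)W,\qquad Z'/Z=m\zeta+q(W-1)-p(r-1).$$
Then $Z\equiv1$.
\end{prop}

\begin{proof}
Averaging $r'/r$ and $W'/W$ gives $\av{1/r}=\av{1/W}=1$. Put $A=\av{r-1}$ and $B=\av{W-1}=\av{(W-1)^2/W}$. If $B=0$, then $W\equiv1$ and hence $Z\equiv1$. So assume $B>0$.

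Averaging $r'$ and $W'$ gives $\av{\zeta(r-1)}=-A/n$ and $\av{\zeta(W-1)}=-nB$. The means of $Z'/Z$ and $\zeta Z'/Z$ vanish, so
$$pA=qB,\qquad\av{\zeta^2}=\tfrac1m\big(nqB-\tfrac1npA\big)=\tfrac{n+1}nqB .$$
At a maximum of $W$ we see that $W\leq n/m$. By Cauchy--Schwarz, $n^2B^2\leq\av{\zeta^2W}B\leq\frac{n+1}mqB^2$. Hence
\begin{equation}\label{qlow}
q\geq\frac{n^2m}{n+1}.
\end{equation}

We claim that $A\geq n^2B$. Let $D=(rW^n)^{2/(n+1)}$. Then
$$\tfrac{n+1}2D'=D\Big(\frac{n^2}W-\frac1r-(n^2-1)\Big),$$
so the right side has mean zero. Write $W=\sqrt D\,e^u$, so that $r=\sqrt D\,e^{-nu}$. Then
\begin{align*}
A-n^2B&=\Big\langle r+\frac Dr-n^2\Big(W+\frac DW\Big)+(n^2-1)(1+D)\Big\rangle\\
&\geq\Big\langle2\sqrt D\,\big(\cosh nu-1-n^2(\cosh u-1)\big)\Big\rangle\geq0 .
\end{align*}
Since $pA=qB$, the claim gives $q\geq n^2p$. This means $-2s\geq ns^2$, that is, $-2/n\leq s\leq0$. On this interval $q\leq\frac{4n}{n+1}$. With \eqref{qlow} we obtain $nm\leq4$, which is false.
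\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\omega$ is Vaisman, then $dJ\theta=\theta\wedge J\theta-H\omega$ by \eqref{Splus}, and \eqref{ric2} becomes
$$\Ric^{t,2}=\rho+\big(s+\tfrac{ns^2}2\big)dJ\theta+\tfrac m8(t+1)^2H\omega .$$
The first two terms vanish on $(X,JX)$, by \eqref{bochner}. So $\omega$ is Einstein exactly when their sum is zero, which gives the stated formulas.

It remains to show that the Einstein equation implies $S=0$. For $t=1$ the equation says that the Weyl structure is Einstein. The Lee field of the Gauduchon metric is then Killing \cite{tod,gau95}, hence parallel. So let $s\neq0$. For some function $\lambda$ we have
\begin{equation}\label{einstein}
\rho+s\,dJ\theta+\tfrac{ns^2}2(\theta\wedge J\theta-\lambda\omega)=0,
\end{equation}
and Lemma \ref{structure} applies. By \eqref{trace}, $na+(b+m)H=0$. If $a\equiv0$ on $U$, then \eqref{inoue} holds, against Theorem \ref{C}. So $V=\{x\in U:a(x)\neq0\}$ is non-empty. It is invariant under the flow of $X$. On $V$, the functions $a,b,\lambda$ and $H=-na/(b+m)$ are locally functions of a primitive $\phi$ of $\theta$.

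Take a recurrent point of $V$, and parametrize its orbit by $\phi$. The orbit returns to the local level of $\phi$ through the starting point. At the two ends of this arc, $a,\lambda,H$ have the same germs as functions of $\phi$. They therefore extend to smooth periodic functions. Put
$${}'=-\frac d{d\phi},\qquad Z=-\frac aH,\qquad\zeta=Z-1,\qquad r=-\frac\lambda a,\qquad v=\frac{Z'}Z,\qquad\ell=-\frac{H'}H .$$
Then $b=nZ-m$, and Lemma \ref{structure} gives
$$a'/a=-n\zeta,\qquad r'=(nZ-m)r-1,\qquad\ell=n\zeta+v.$$
Hence $\av\zeta=0$ and $Z>0$. The periodic function $r$ has no zeros, because $r'=-1$ at any zero. Averaging $r'/r$ shows that $r>0$.

We have $SX=\frac12\nabla H=\frac\ell2HX$. By \eqref{Splus}, $S^+$ equals $\frac m2\zeta H$ on the plane spanned by $X,JX$, and $-\frac12\zeta H$ on its orthogonal complement. Thus $S(JX)=(m\zeta-\frac\ell2)HJX$, and
\begin{equation}\label{normS}
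|S|^2=H^2\Big(\tfrac14\ell^2+\big(m\zeta-\tfrac\ell2\big)^2+\tfrac m2\zeta^2+\tfrac12Q\Big),
\end{equation}
where $Q\geq0$ is the contribution of $S^-$ on the complement. Moreover $\Delta H=H^2(\ell^2-\ell')$, and \eqref{einstein} gives $\rho(X,JX)=H^2\big(-ms\zeta+\frac{ns^2}2(rZ-1)\big)$. So \eqref{bochner} becomes
$$\ell'=m(2\zeta+1)\ell-m(2m+1)\zeta^2+2ms\zeta-ns^2(rZ-1)-Q .$$
In terms of $k=v+Z+m+2s+ns^2r$, this equation is
$$k'=m\zeta k-Q .$$
Since $\av\zeta=0$, the function $k\exp(-m\int\zeta)$ is periodic. It is also monotone, so $Q=0$. (This step is analogous to Burns' argument for Monge--Amp\`ere foliations \cite{burns}.)

Let $p,q$ be as in Proposition \ref{ode}, and put
$$\mathcal W=k-nZ-2ns-npr=v-m\zeta-2ms+pr.$$
The equations for $k$ and $r$ give $\mathcal W'=nq-(m+Z)\mathcal W$. Hence $\mathcal W=qW$, where $W>0$ is the unique periodic solution of $W'=n-(m+Z)W$. Therefore $v=m\zeta+q(W-1)-p(r-1)$, and Proposition \ref{ode} gives $Z\equiv1$. Then $\ell=0$, and $S=0$ along the arc by \eqref{normS}.

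By density, $S=0$ and $a=-H$ on $V$. So $H$ is a positive constant on each component of $V$, and such a component is closed in $M$. Thus $V=M$ and $\omega$ is Vaisman.
\end{proof}

\section{Closed second Gauduchon--Ricci forms}

We turn to Theorem \ref{A}. For $t=1$, closedness of $\Ric^{t,2}$ forces $\omega$ to be K\"ahler in every dimension \cite[Proposition 3.1]{bo2}, so we assume $s\neq0$. By \eqref{ric2}, $\Ric^{t,2}$ is closed if and only if the primitive form $\beta$ is closed.

\subsection{Dimension at least three}

\begin{prop}\label{exact}
Let $n\geq3$, $d\beta=0$ and $\beta\not\equiv0$. Then $\beta$ has no zeros and $\theta$ is exact.
\end{prop}

\begin{proof}
Apply Lemma \ref{structure} with $\lambda=\nu/s^2$, and put $\sigma=\nu-ta$. On $U$ we get
$$\beta=(tb+s^2)\,\theta\wedge J\theta-\sigma\omega,\qquad n\sigma=(tb+s^2)H,\qquad d\sigma=-\sigma\Big(1+\frac{na}H\Big)\theta .$$
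The points of $U$ are dense in $\{\beta\neq0\}$, and at these points $\beta$ has eigenvalues $m\sigma,-\sigma,\dots,-\sigma$. Viewing $\beta$ as a Hermitian endomorphism, we have $\sigma=\tr\beta^3/((m-1)\tr\beta^2)$. So $\sigma$ extends to a smooth nowhere vanishing function on $\{\beta\neq0\}$, with $|\sigma|$ a constant multiple of $|\beta|$. On this set define
$$\vartheta=-\tfrac1n(\theta+d\log|\sigma|),\qquad h=|\vartheta|^2 .$$
The form $\vartheta$ is closed, and it equals $\frac aH\theta$ at points of $U$. If $\vartheta\equiv0$, then $\log|\sigma|$ is bounded along paths of finite length, and both claims follow.

Otherwise, let $V$ be a component of $\{\beta\neq0,\ \vartheta\neq0\}$, and put $Y=\vartheta^\sharp/h$. On $V\cap U$ we have $a\neq0$ and $Y=X/a$. There $\sigma$, $a$, $b$, and hence $H$ and $h$, are locally functions of a primitive of $\theta$. Also $\dv X=na+(b+m)H$ by \eqref{trace}. By density, the following hold on all of $V$:
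\begin{equation}\label{Y}
d\sigma\wedge\vartheta=dh\wedge\vartheta=0,\qquad\dv Y=n+n\theta(Y).
\end{equation}
It follows that $\dv(|\sigma|^nY)=-nm|\sigma|^n$, so $V\neq M$.

The function $\sigma^2h/(1+h)$ is positive on $V$, tends to $0$ at $\partial V$, and is constant on the leaves of $\ker\vartheta$. A component $L_0$ of one of its regular levels is therefore a compact leaf. The flow of $Y$ maps leaves to leaves, so the orbits through $L_0$ have a common maximal interval of existence $(\tau_-,\tau_+)$. Their union is open and closed in $V$. No leaf is visited twice, since $V$ is not compact. Hence
$$V\cong L_0\times(\tau_-,\tau_+),\qquad\vartheta=d\tau,\qquad g=\frac{d\tau^2}{h(\tau)}+g_\tau .$$
On $V$ we have $\theta=d\phi$, where $\phi(\tau)=-n\tau-\log|\sigma|$.

Each of the two ends of $V$ accumulates at a point of $\partial V$. A short segment from a nearby point of the end to this boundary point avoids $L_0$, and so crosses all the remaining leaves of that end. Thus $\int d\tau/\sqrt h<\infty$, and $\phi$ is bounded. By \eqref{Y}, the field $e^{-n\phi-n\tau}Y$ is divergence free. So the leaves have volume
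$$\operatorname{vol}(L_\tau)=c\sqrt h\,e^{n\phi+n\tau}$$
for a constant $c>0$. Since $V$ has finite volume, $\tau_+<\infty$. Therefore $|\sigma|=e^{-\phi-n\tau}$ is bounded away from $0$ on $V$. It follows that $h\to0$, and so $\operatorname{vol}(L_\tau)\to0$, at both ends.

For every vector field $T$ on $M$, the divergence theorem now gives
$$\int_V\dv T=0,\qquad\int_V\dv(\phi T)=0.$$
The first identity says that $V$ has full measure. So $V$ is dense and $\beta$ has no zeros. The second says that $\theta$ is orthogonal to all harmonic $1$-forms, so it is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $n\geq3$]
Let $d\beta=0$. When $t\neq0$, put $c=s^2/t$. If $\theta=d\phi$ globally, then
\begin{equation}\label{expo}
dd^ce^{c\phi}=\tfrac ct\,e^{c\phi}\,\Xi .
\end{equation}

Suppose that $\beta\not\equiv0$. By Proposition \ref{exact}, $\theta=d\phi$ and $\beta$ has no zeros. If $t=0$, then $\beta$ vanishes at the critical points of $\phi$, a contradiction. If $t\neq0$, wedge \eqref{expo} with the closed form $\beta\wedge\Omega^{n-2}$, where $\Omega=e^{-\phi}\omega$. This gives $\int_Me^{c\phi}\beta^2\wedge\Omega^{n-2}=0$, which is impossible for a non-zero primitive real $(1,1)$-form.

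So $\Xi=\nu\omega$. For $t=0$, comparing ranks gives $\theta=0$. Hence $t\neq0$, and $d\Xi=-c\,\theta\wedge\Xi$ yields
$$d\nu=-(1+c)\nu\theta,\qquad1+c=\frac{(t+1)^2}{4t}.$$

Let $t\neq-1$. If $\nu\not\equiv0$, then $\nu$ has no zeros and $\theta$ is exact. In that case \eqref{expo} is a definite form, against the maximum principle. So $\nu=0$ and $dJ\theta=-c\,\theta\wedge J\theta$. Integrating \eqref{trace} gives $c=m$, which contradicts Theorem \ref{C}.

Hence $t=-1$, and $\nu$ is constant. The trace of $\theta\wedge J\theta-dJ\theta=\nu\omega$ is $nH+d^*\theta=n\nu$, so $\nu>0$. Conversely, this equation gives $\beta=0$ for $t=-1$. This proves (i). Part (ii) for $n\geq3$ is the case $f=0$ of Theorem \ref{B}.
\end{proof}

\subsection{Surfaces}

\begin{proof}[Proof of Theorem \ref{A} for $n=2$]
For $t=-1$, a Gauduchon solution is Vaisman by \cite[Theorem B]{bo2}, and Vaisman metrics have $\beta=0$. It remains to exclude $t\neq\pm1$. In that case $\Ric^{t,2}=0$ is equation \eqref{einstein} with
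$$\lambda=\kappa H,\qquad\kappa=\frac12-\frac t{2s^2}=1-\frac{(t+1)^2}{8s^2}<1 .$$
The set $U$ is dense, since $\theta$ is harmonic. By \eqref{trace}, the form $dJ\theta+\theta\wedge J\theta$ is primitive. Write it as $\omega(E\cdot,\cdot)$, where $E$ is symmetric, trace-free and commutes with $J$. We identify vectors and $1$-forms. Closedness of $\theta\wedge J\theta-\lambda\omega$ and \eqref{Splus} give
\begin{equation}\label{Etheta}
E\theta=\kappa(dH+H\theta),\qquad2S^-\theta=(1-\kappa)(dH+H\theta).
\end{equation}

\emph{The case $\kappa=0$.} Here $s=1\pm\sqrt2$ and $E=0$. So \eqref{inoue} holds, $\beta=0$, and $\Ric^{Ch,1}=s\,dJ\theta$. The form $\theta\wedge J\theta$ is exact and semipositive. Hence $M$ has no K\"ahler metric and every compact curve is tangent to $\F$. By Lemma \ref{nofirst}(a), $M$ has algebraic dimension zero, so $b_1(M)=1$.

Brunella \cite{bru} proved that a compact surface of algebraic dimension zero is a possibly blown-up Inoue surface if an infinite cyclic cover carries a non-constant positive pluriharmonic function which the deck generator multiplies by a constant. This applies to $y$. Since $c_1(M)=0$ in real cohomology, $M$ is an Inoue surface.

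Let $w_0$ be the standard half-plane coordinate on its universal cover, and put $\theta_0=d\log\operatorname{Im}w_0$. Then $dJ\theta_0=-\theta_0\wedge J\theta_0$. The volume form $(\operatorname{Im}w_0)^{-j}|dw_0\wedge dz|^2$ descends to $M$, with $j=1$ for type $S_M$ and $j=2$ for type $S^\pm$ \cite{inoue}. Write $\theta=k\theta_0+du$ with $k\neq0$. At a critical point of $u$ we have $dd^cu=(k-k^2)\theta_0\wedge J\theta_0$. Comparing a maximum with a minimum gives $k=1$. Thus $(s-\frac j2)dJ\theta$ is $dd^c$-exact. Integrating it against $\omega$ gives $s=j/2$, a contradiction.

\emph{The case $\kappa\neq0$.} The smooth function $G=|E|^2/4\kappa^2$ equals $|dH+H\theta|^2/H$ on $U$. Closedness of $\theta\wedge J\theta-\lambda\omega$ implies $dd^c(\lambda\omega)=-(dJ\theta)^2$, which reads
\begin{equation}\label{lapH}
\Delta H=2\kappa G-3X(H)-2H^2 .
\end{equation}
From \eqref{Splus} and \eqref{einstein} we obtain
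\begin{align*}
|S^+|^2&=\kappa^2G-2\kappa\big(X(H)+H^2\big)+H^2,\\
\rho(X,JX)&=-s\kappa X(H)+(1-\kappa)(s-s^2)H^2 .
\end{align*}
Substituting into \eqref{bochner} gives
\begin{equation}\label{Sminus}
|S^-|^2=\kappa(1-\kappa)G+\big((2+s)\kappa-1\big)X(H)+(1-\kappa)(s^2-s-2)H^2 .
\end{equation}
Integrating \eqref{lapH} and \eqref{Sminus}, we find $\int|S^-|^2=(1-\kappa)(s^2-s-1)\int H^2$. This excludes $t=0$, so $\kappa\neq\frac12$.

The field $JX$ preserves $\omega$ and $\lambda$. Its contraction with the closed form $\omega(E\cdot,\cdot)-\lambda\omega$ is $-d\lambda$. So it preserves this form as well, and hence it preserves $E$. Therefore $E$ commutes with $\mathcal L_{JX}J$, which is a non-zero constant multiple of $S^-$.

On $O=\{dH\wedge\theta\neq0\}$, both components $\theta_\pm$ of $\theta$ in the eigenplanes of $E$ are non-zero. By \eqref{Etheta}, $S^-\theta_\pm=\frac{1-\kappa}{2\kappa}E\theta_\pm$. As $S^-$ anticommutes with $J$, we get $|S^-|^2=(1-\kappa)^2G$ on $O$. Now \eqref{Sminus}, $\kappa\neq\frac12$ and $|X(H)+H^2|\leq H\sqrt G$ imply $G\leq CH^2$ on $O$, for a constant $C$.

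On $U$, let $\varphi=1+X(H)/H^2$. Then $\varphi^2\leq G/H^2$, with equality outside $O$. On the open set $\{\varphi^2>C\}$ we thus have $dH=(\varphi-1)H\theta$, and \eqref{lapH} becomes
$$X(\varphi)=H\big((2\kappa-1)\varphi^2-\varphi\big).$$
For large $C'$, this has a strict sign on $\{|\varphi|>C'\}$. That open set then contains no recurrent point, so it is empty. Hence $G/H^2$ is bounded on $U$, and so is $|d\log H|$. It follows that $U=M$. At a minimum of $H$, \eqref{lapH} gives $\Delta H=2(\kappa-1)H^2<0$, a contradiction.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{sec:ex}

\begin{ex}
On an Inoue surface $S^+$ with real parameter, consider Tricerri's metric \cite{tri}
$$\omega=\frac{i\,dw\wedge d\bar w}{y^2}+i\,\eta\wedge\bar\eta,\qquad\eta=dz-\frac{\operatorname{Im}z}y\,dw,\qquad y=\operatorname{Im}w .$$
Its Lee form is $\theta=dy/y$, and $\Ric^{Ch,1}=dJ\theta=-\theta\wedge J\theta$. So $\omega$ is Gauduchon and not Vaisman, while \eqref{ric2} gives $\Ric^{-1,2}=-|\theta|^2\omega$. Thus Theorems \ref{B} and \ref{C} both fail for $n=2$.\hfill$\blacksquare$
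\end{ex}

\begin{ex}
On the Hopf manifold $(\C^n\setminus\{0\})/\langle z\mapsto2z\rangle$, let $\psi=|z|^2+\operatorname{Re}(z_1z_2)$ and $\omega=dd^c\psi/\psi$. Then $\rho=0$ and $\theta\wedge J\theta-dJ\theta=\omega$. The function $|\theta|$ is not constant, so $\omega$ is not Vaisman. By \eqref{ric2}, $\Ric^{t,2}$ is a multiple of $\omega$ for $t=1-4/n$. For $n=2$ this is the Bismut connection, and $\Ric^{-1,2}=\rho=0$. Thus Theorems \ref{A}(ii) and \ref{B} fail without the Gauduchon hypothesis.\hfill$\blacksquare$
\end{ex}

\end{document}
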